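\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}\def\F{{\mathbb F}}\def\A{{\mathbb A}}
\def\cI{{\mathcal I}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sha}{Sha}

\title[The Hilbert Property and the Kodaira dimension]{On the Hilbert Property and the Kodaira dimension of algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. Corvaja and Zannier proved that the Fermat quartic surface has the Hilbert Property (HP) over $\Q$, thereby giving the first example which is not unirational. That surface has Kodaira dimension zero, and the examples found since then do not seem to go beyond this value.

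We show that the HP over $\Q$ occurs in every dimension $n\ge 2$ with every Kodaira dimension from $0$ to $n-1$. By Lang's conjecture the remaining value $n$ should be impossible. In particular we obtain simply connected surfaces of Kodaira dimension one, of any geometric genus $\ge 2$, which have the HP. They belong to a class of elliptic surfaces, with arbitrarily many moduli, for which we prove a general criterion.

These surfaces carry a single elliptic fibration. In place of a second one we use a descent on the fibres, which produces points that cannot be lifted to a given finite set of covers.

\section{Introduction}

This paper asks how far from being rational a variety can be, if its rational points are to satisfy Hilbert's Irreducibility Theorem. In \cite{CZ} Corvaja and Zannier found a topological restriction: a smooth projective variety with this property is algebraically simply connected. In the other direction, they established the property for the K3 surface $x^4+y^4=z^4+w^4$. We shall carry the latter result to every Kodaira dimension short of general type.

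We first fix the terminology and describe what is known.

\subsection{\tt The Hilbert Property}\label{SS.HP}
A {\it cover} of an integral variety $X$ over a number field $k$ is a dominant rational map of finite degree $Y\dashrightarrow X$, with $Y$ integral, everything being defined over $k$.

\medskip

\noindent{\tt Definition}. A subset of $X(k)$ is {\it thin} if, outside a proper closed subset of $X$, each of its points lifts to a $k$-point of one among finitely many covers of degree $>1$. The variety $X$ has the {\it Hilbert Property} (HP) over $k$ if $X(k)$ is not thin.

\medskip

The HP is a birational invariant, and it persists over finite extensions of $k$ \cite[Prop. 3.2.1]{Se}. Two further facts will be needed.

\medskip

\noindent{\bf Local form of Hilbert's theorem} \cite[Thm. 3.5.3]{Se}: {\it Let $T\subset\P_m(\Q)$ be thin and let $S_0$ be a finite set of places. There is a finite set $S$ of places, disjoint from $S_0$, such that $T$ is not dense in $\prod_{v\in S}\P_m(\Q_v)$.}

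\medskip

\noindent{\bf Fibration theorem} \cite[Thm. 1.1]{BFP}: {\it Let $X\to B$ be a dominant morphism of $k$-varieties. If the points of $B(k)$ whose fibre is a variety with the HP form a set which is not thin, then $X$ has the HP.}

\subsection{\tt The Kodaira dimension of the known examples}
The proof in \cite{CZ} plays two elliptic fibrations against each other. Demeio \cite{De} turned it into a general criterion, which applies to further diagonal quartics and to Kummer surfaces of products. Gvirtz-Chen and Mezzedimi \cite{GM} proved the HP, after a finite extension, for all K3 surfaces with two elliptic fibrations, and Xu \cite{Xu} did the same for generalized Kummer varieties. Many other results are collected in the survey \cite{FJ}.

To our knowledge, every variety for which the HP has been proved has Kodaira dimension $\kappa\le 0$. Lang's conjecture excludes varieties of general type. On the other hand, the conjectures in \cite{CZ} and \cite[Conj. 1.7]{CDJLZ} predict that the simply connected elliptic surfaces with $\kappa=1$ acquire the HP over some number field. The method of \cite{CZ} cannot reach them, because the fibres of the canonical map are the only moving curves of genus $\le 1$ on such a surface. Moreover the rational points given by sections form a thin set, by the Mordell-Weil theorem. One is thus led to look for rank jumps outside every thin set; see \cite{CT}, \cite{LS} for this relationship.

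\subsection{\tt Some results} We begin with the existence statements.

\medskip

\underline{\tt Examples in every Kodaira dimension}.

\begin{thm}\label{T.range}
Let $n\ge 2$ and $0\le\kappa\le n-1$. There is a smooth projective variety over $\Q$, of dimension $n$ and Kodaira dimension $\kappa$, which has the HP over $\Q$. For $n=2$ and $\kappa=1$ it can be chosen to be a simply connected elliptic surface of any prescribed geometric genus $\ge 2$.
\end{thm}

If Lang's conjecture holds, this range cannot be enlarged. Here is one example.

\begin{thm}\label{T.example}
The surface
$$5\,t(t-1)(t-2)(t+7)(2t+7)\,y^2=x^3+21x^2+112x$$
has Kodaira dimension $1$ and has the HP over $\Q$.
\end{thm}

\medskip

\underline{\tt A criterion for families of quadratic twists}. Consider an elliptic curve
$$E:\ y^2=x(x^2+ax+b),\qquad a,b\in\Z,\qquad b':=a^2-4b .$$
We call $E$ {\it admissible} if none of $b,\,b',\,bb'$ is a square in $\Q$. We call $d\in\Q[t]$ {\it split} if it has degree $\ge 3$ and its roots are simple and rational. Let $C$ be the smooth projective curve $u^2=d(t)$, and $J$ its Jacobian.

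For any elliptic curve $A:y^2=f(x)$ over $\Q$, let $X(A,d)$ be the minimal smooth projective model of
$$d(t)\,y^2=f(x).$$
This is an elliptic surface over $\P_1$ with a section and with singular fibres, hence it is simply connected. Its fibre above a general $t$ is the quadratic twist $A^{d(t)}$. Its geometric genus is the genus of $C$, and $\kappa=1$ as soon as $\deg d\ge5$ (see \S\ref{SS.high}).

We shall use two conditions.

\medskip

\noindent{\bf (C)} {\it If $\delta\in\Q^*$ is a square in $\Q_2$ and the $2^\infty$-Selmer group of $E^\delta$ has corank $1$, then $E^\delta(\Q)$ has rank $1$.}

\smallskip

\noindent{\bf (H)} {\it For every odd prime $\ell$, the Galois modules $J[\ell]$ and $E[\ell]$ have no simple subquotient in common.}

\medskip

Neither is very restrictive. Condition (C) is a case of the $2$-converse theorem, recalled in \S\ref{SS.tools}. As for (H), given $E$ and $d$, it holds for $cd$ for all $c\in\Q^*$ outside finitely many square classes (Appendix 2).

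Let $\cI(E)$ be the finite set of $\Q$-isomorphism classes of curves linked to $E$ by a $\Q$-isogeny of odd degree. If $E$ has no rational isogeny of odd prime degree, then $\cI(E)=\{E\}$.

\begin{thm}\label{T.surf}
Let $E$ be admissible and let $d$ be split. If {\rm (C)} and {\rm (H)} hold, then $X(A,d)$ has the HP over $\Q$ for at least one $A\in\cI(E)$.
\end{thm}

In higher dimension (H) is not needed.

\begin{thm}\label{T.high}
Let $E$ be admissible and satisfy {\rm (C)}. Let $m\ge2$ and let $d_1,\dots,d_m$ be split. Then, for at least one curve $A:y^2=f(x)$ in $\cI(E)$, the variety
\begin{equation}\label{E.high}
d_1(t_1)\cdots d_m(t_m)\,y^2=f(x)
\end{equation}
has the HP over $\Q$.
\end{thm}

\subsection{\tt Two arithmetical tools}\label{SS.tools}
Besides Faltings' theorem on curves, the proofs rest on two deep results. The first is due to Burungale, Castella, Skinner and Tian \cite{BCST}.

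\medskip

\noindent{\bf Converse theorem}: {\it Let $A/\Q$ be an elliptic curve with complex multiplication and let $p$ be a prime of good ordinary reduction, $p=2$ being allowed. If the $p^\infty$-Selmer group of $A$ has corank $1$, then $A(\Q)$ has a point of infinite order.}

\medskip

We apply it only with $p=2$, to twists of the curve $X_0(49)$, that is
$$E_0:\ y^2=x(x^2+21x+112).$$
This curve has complex multiplication by the integers of $\Q(\sqrt{-7})$ and good ordinary reduction at $2$. So (C) holds for $E_0$.\footnote{For all quadratic twists of $E_0$, the conductor of the Hecke character is exactly divisible by the different $(\sqrt{-7})$, so no difficulty arises at the ramified prime.} Here $b=112$ and $b'=-7$, so $E_0$ is admissible. Also, $\cI(E_0)=\{E_0,E_0^{-7}\}$ (class 49A of \cite{Cr}).

A recent preprint of OpenAI \cite{OA} proves the same implication, with $p=2$, for every elliptic curve over $\Q$ with a rational point of order $2$. By that result (C) holds for every admissible curve. We have kept (C) as a hypothesis to make the dependence visible: {\it Theorems \ref{T.range} and \ref{T.example} do not use \cite{OA}}.

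The second result is the theorem of Green, Tao and Ziegler \cite{GT}, \cite{GT2}, \cite{GTZ}.

\medskip

\noindent{\bf GTZ}: {\it Let $\psi_1,\dots,\psi_s$ be polynomials of degree one in two variables, with integer coefficients. Assume that their linear parts are pairwise non-proportional and are all positive at some real point, and that no prime divides all the values of $\psi_1\cdots\psi_s$ on $\Z^2$. Then the $\psi_i$ are simultaneously prime at infinitely many points of $\Z^2$.}

\medskip

Several ingredients of our argument come from earlier work. Shrinking a Selmer group in a pencil by means of auxiliary primes is Swinnerton-Dyer's method (see \cite{CSS}); for quadratic twists it was developed by Mazur and Rubin \cite{MR}. Twists of $E_0$ by the primes that we call silent appear in \cite{CLTZ}. The use of GTZ in place of Schinzel's hypothesis goes back to \cite{BMS}, \cite{HSW}, and was combined with $2$-descent in \cite{KP}, \cite{Zy}. The closest work is that of Colliot-Th\'el\`ene and Skorobogatov \cite{CTS}. They combine descent, GTZ and the $2$-converse to prove the Hasse principle and Zariski-density for certain pencils of curves of genus one, with any number of singular fibres.

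To pass from density to the HP one has to deal with the covers which are unramified on the general fibre. A descent typically finds its points precisely on such a cover, so that these points form a thin set. The new step is to let the descent depend on the covers, so that the generator of the fibre escapes from all of them.

\section{Some questions and variations}

\subsection{\tt The HP over a quadratic field}
Let $E$ be admissible, satisfy (C), and have no rational isogeny of odd prime degree. Then $X(E,d)$ has the HP over some quadratic field {\it for every split $d$}. Indeed, $X(E,cd)$ has the HP over $\Q$ for a suitable $c$, and it is isomorphic to $X(E,d)$ over $\Q(\sqrt c)$. The same conclusion holds for $E_0$, with $\Q(\sqrt c)$ or $\Q(\sqrt{-7c})$. This confirms the prediction of \cite[Conj. 1.7]{CDJLZ} for all these surfaces.

\subsection{\tt What remains open}
One would like an answer to the following.

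\medskip

\noindent{\bf Question}: {\it Does every simply connected elliptic surface over a number field acquire the HP over a finite extension?}

\medskip

Our results fall well short of this. The singular fibres must lie above rational points, because of GTZ. The $j$-invariant is constant, and the descent uses the admissibility of $E$. When $\cI(E)$ has several elements, we cannot in general tell which of them works in Theorem \ref{T.surf}.

Over $\Q$ itself, condition (H) excludes the surfaces $X(E,d)$ with a section of infinite order. For these one would expect to need fibres of rank at least $2$, which the converse theorem does not provide. Finally, we obtain no control on the reduction of our points modulo primes, and so we prove no form of weak approximation.

\section{Proof of main assertions}

Until the end of \S\ref{SS.surf}, $E$ is admissible and satisfies (C), and $d$ is split. We write $(\,\cdot\,,\cdot\,)_v$ for the quadratic Hilbert symbol, and $\Sigma$ for the set consisting of $\infty$ and the primes dividing $2bb'$.

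\subsection{A descent with prescribed local conditions}\label{SS.descent}
For $\delta\ne0$ in a field $k\supset\Q$ we use the equations
$$E^\delta:\ y^2=x(x^2+a\delta x+b\delta^2),\qquad E'^\delta:\ y^2=x(x^2-2a\delta x+b'\delta^2).$$
There are dual isogenies $\phi:E^\delta\to E'^\delta$ and $\hat\phi:E'^\delta\to E^\delta$ of degree $2$. The connecting homomorphism of $\hat\phi$ is
$$\alpha:E^\delta(k)\to k^*/k^{*2},\qquad (x,y)\mapsto x\ \ (x\neq0),\qquad (0,0)\mapsto b.$$
That of $\phi$ is the similar map $\alpha'$ on $E'^\delta(k)$, with $(0,0)\mapsto b'$ (see \cite[X.4]{Si}).

For $k=\Q_v$, let $W_v(\delta)$ and $W'_v(\delta)$ be the images of $\alpha$ and $\alpha'$. They depend only on the square class of $\delta$. By Tate's local duality, each is the orthogonal complement of the other for the Hilbert symbol.

The {\it type} of a prime $p\notin\Sigma$ is the pair of Legendre symbols $\big((b/p),(b'/p)\big)$. Since $E$ is admissible, each of the four types occurs infinitely often. We call $p$ {\it silent} if its type is $(-,-)$.

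\begin{lem}\label{L.local}
Let $p\notin\Sigma$.

{\rm (i)} If $v_p(\delta)$ is even, or if $p$ is silent, then $W_p(\delta)$ and $W_p'(\delta)$ both equal the group of classes of units.

{\rm (ii)} If $v_p(\delta)$ is odd and $p$ has type $(-,+)$, then $W_p(\delta)=\Q_p^*/\Q_p^{*2}$ and $W_p'(\delta)=1$. For type $(+,-)$ the two groups are interchanged.

{\rm (iii)} At the real place, $(-1)^{\dim W_\infty(\delta)}(bb',\delta)_\infty$ changes sign when $\delta$ does.
\end{lem}

\begin{proof}
(i) If $v_p(\delta)$ is even the curves have good reduction, and the assertion is standard. If $p$ is silent, the group of unit classes is generated by $b\in W_p(\delta)$ and also by $b'\in W_p'(\delta)$. As this group is its own orthogonal complement, both inclusions are equalities.

(ii) For type $(-,+)$, the polynomial $x^2+ax+b$ has a root $\xi\in\Z_p^*$. The points $(0,0)$ and $(\delta\xi,0)$ give the classes $b$ and $\delta\xi$, which generate $\Q_p^*/\Q_p^{*2}$. For type $(+,-)$ argue in the same way with $x^2-2ax+b'$, whose discriminant is $16b$.

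(iii) The numbers $b,b'$ are not both negative. If one of them is negative, then $W_\infty$ or $W'_\infty$ is the whole group, independently of $\delta$, while the symbol changes with $\delta$. If both are positive, the symbol is $1$, and the roots of $x^2+a\delta x+b\delta^2$ are real and have the sign of $-a\delta$. So $W_\infty(\delta)\neq1$ exactly when $a\delta>0$.
\end{proof}

By a {\it datum} we mean a finite set of places $S\supset\Sigma$, together with elements $\delta_v\in\Q_v^*$ for $v\in S$. Let $I_S$ be the group of $S$-units of $\Q$ modulo squares, and put
$$V=\{u\in I_S:\ u\in W_v(\delta_v)\text{ for all }v\in S\}.$$
Define $V'$ in the same way from the groups $W'_v(\delta_v)$. Note that $b\in V$ and $b'\in V'$.

The space $\prod_{v\in S}\Q_v^*/\Q_v^{*2}$ has dimension $2|S|$ over $\F_2$. It contains $I_S$, which has dimension $|S|$ and is isotropic by the reciprocity law, hence equals its orthogonal complement. Writing $W=\prod_{v\in S} W_v(\delta_v)$, we therefore have $V=I_S\cap W$ and $V'=(I_S+W)^\perp$. It follows that
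\begin{equation}\label{E.dim}
\dim V-\dim V'=\sum_{v\in S}\big(\dim W_v(\delta_v)-1\big).
\end{equation}
We also attach to the datum the sign
$$\epsilon=(-1)^{\dim V-\dim V'}\prod_{v\in S}(bb',\delta_v)_v .$$

To {\it adjoin} a prime $p\notin S$ means to add it to $S$, with any $\delta_p$ of odd valuation. Lemma \ref{L.local} and \eqref{E.dim} give the following rules.
\begin{itemize}
\item If $p$ is silent, $V$ and $V'$ do not change.
\item If $p$ has type $(-,+)$, then $V'$ is replaced by its subgroup of elements which are squares at $p$, the new $V$ contains the old one, and $\dim V-\dim V'$ increases by $1$.
\item If $p$ has type $(+,-)$, the same holds with $V$ and $V'$ interchanged.
\end{itemize}
In all three cases $\epsilon$ is unchanged. By \eqref{E.dim} and Lemma \ref{L.local}(iii), $\epsilon$ is reversed when we change the sign of $\delta_\infty$.

\begin{prop}\label{P.selmer}
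Let a datum be given. After possibly changing the sign of $\delta_\infty$, and adjoining finitely many primes which may be taken arbitrarily large, we can arrange that:

{\rm (a)} $V'=\langle b'\rangle$, and $V=\langle b,w\rangle$ has dimension $2$;

{\rm (b)} there are adjoined primes $q,r$ such that $v_q(w)$ is odd and $v_r(w)$ is even;

{\rm (c)} $\prod_{v\in S}(b,\delta_v)_v=\prod_{v\in S}(b',\delta_v)_v=1$.
\end{prop}

\begin{proof}
Choose the sign of $\delta_\infty$ so that $\epsilon=-1$.

Suppose that there is $u\in V\setminus\langle b\rangle$. Both $u$ and $b'$ are non-trivial in the $\F_2$-space $I_S/\langle b\rangle$, so some character of this space equals $-1$ on both. By Dirichlet's theorem there are infinitely many primes $p$ of type $(+,-)$ with $(u/p)=-1$. Adjoining one of them lowers $\dim V$ by $1$, and hence leaves $V'$ unchanged. Repeating this we reach $V=\langle b\rangle$. In the same way, with primes of type $(-,+)$, we then reach $V'=\langle b'\rangle$ without altering $V$.

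Now adjoin one more prime $q$ of type $(-,+)$. Since $b'$ is a square at $q$, the group $V'$ stays the same, so $V$ acquires a new generator $w$. Its valuation at $q$ is odd, for otherwise it would have belonged to $V$ already.

At this point $\dim V-\dim V'=1$ and $\epsilon=-1$, so the two products in (c) are equal. Adjoining a silent prime reverses both, and does not affect $V$ or $V'$. We adjoin one or two silent primes so as to obtain (c), and we call one of them $r$. Then $v_r(w)=0$.
\end{proof}

\begin{lem}\label{L.rank}
Take a datum as in Proposition \ref{P.selmer}, with $\delta_2$ a square. Let $\delta\in\Q^*$ lie in the square class of $\delta_v$ for all $v\in S$, and have even valuation at every non-silent prime outside $S$. Then $E^\delta(\Q)$ has rank $1$. If $P$ is, modulo torsion, an odd multiple of a generator, then $v_q(\alpha(P))$ is odd and $v_r(\alpha(P))$ is even.
\end{lem}

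\begin{proof}
By Lemma \ref{L.local}(i), $V$ and $V'$ are the Selmer groups of $\hat\phi$ and $\phi$. Thus, for the Tate-Shafarevich groups,
$$\Sha(E'^\delta)[\hat\phi]=V/\alpha(E^\delta(\Q)),\qquad \Sha(E^\delta)[\phi]=V'/\alpha'(E'^\delta(\Q))=0.$$
The second equality gives $\Sha(E'^\delta)[2]=\Sha(E'^\delta)[\hat\phi]$. If $\rho$ is the rank, the classical formula
$$|\alpha(E^\delta(\Q))|\cdot|\alpha'(E'^\delta(\Q))|=2^{\rho+2}$$
now shows that $\Sha(E'^\delta)[2]$ has dimension $1-\rho$.

Suppose that $\rho=0$. If the group $\Sha(E'^\delta)[2^\infty]$ were finite, it would carry Cassels' non-degenerate alternating pairing, and its $2$-torsion would have even dimension. Hence it is $\Q_2/\Z_2$. So the $2^\infty$-Selmer corank of $E'^\delta$, and of the isogenous curve $E^\delta$, is $1$. This contradicts (C).

Therefore $\rho=1$ and $\alpha(E^\delta(\Q))=V$. The point $(0,0)$ is the only rational point of order $2$, because $b'$ is not a square. It is not divisible by $2$, because $b$ is not a square. So $\alpha$ maps the torsion subgroup onto $\langle b\rangle$, and $\alpha(P)$ is $w$ or $bw$. Since $b$ is a unit at $q$ and $r$, the lemma follows.
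\end{proof}

\subsection{Fibres of rank one}
We now realize such a $\delta$ as a value of $d$.

\begin{prop}\label{P.fibres}
Suppose given non-empty open sets $\Omega_p\subset\P_1(\Q_p)$, for finitely many odd primes $p$, and finitely many functions $h_j\in\Q(t)^*$. Then there exist $\tau\in\Q$, lying in every $\Omega_p$ and not a zero or pole of $d$ or of any $h_j$, and two primes $q,r$, such that:

{\rm (a)} $E^{d(\tau)}(\Q)$ has rank $1$;

{\rm (b)} $v_q(\alpha(P))\not\equiv v_r(\alpha(P))\pmod 2$ whenever $P$ is, modulo torsion, an odd multiple of a generator;

{\rm (c)} $v_q(h_j(\tau))=v_r(h_j(\tau))$ for all $j$.
\end{prop}

\begin{proof}
Let $s$ be the even number among $\deg d$ and $\deg d+1$. For $z=(\lambda,\mu)$ write
$$F(z)=\mu^sd(\lambda/\mu)=c\,L_1(z)\cdots L_s(z),$$
where $c\in\Q^*$ and the $L_i$ are primitive integral linear forms, pairwise non-proportional. We number them so that $L_1$ corresponds to a root $e\in\Q$ of $d$. Near $e$ the polynomial $d$ takes every square class. So there is a non-empty open set $\Omega_2\subset\Q_2$ on which $d$ is a non-zero square and no $h_j$ has a zero or pole.

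For a prime $p$, we say that $z_p\in\Z_p^2$ is {\it attached to $L_i$} if it is primitive and $v_p(L_i(z_p))=1$. If $p$ is large, then $c$ and the other $L_k(z_p)$ are units at such a point. If moreover $i=1$, then
\begin{equation}\label{E.ord}
v_p\big(h_j(\lambda_p/\mu_p)\big)=\ord_e h_j\qquad\text{for all }j,
\end{equation}
where $z_p=(\lambda_p,\mu_p)$. All the primes added below are taken large enough for this to hold.

Start with a finite set $S\supset\Sigma$ containing the primes $\le s$, those occurring in $c$, and those for which $\Omega_p$ is given. For each prime $p\in S$ choose $z_p\in\Z_p^2$ with $F(z_p)\ne0$, representing a point of $\Omega_p$ if this set is given. Choose $z_\infty\in\R^2$ close to a non-zero point of the line $L_1=0$, but not on the line. Moving $z_\infty$ across the line changes the sign of $L_1$ and of $F$, and of no other $L_i$. As $S$ grows we keep track of
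$$\beta_i=\prod_{v\in S}(b,L_i(z_v))_v,\qquad \beta'_i=\prod_{v\in S}(b',L_i(z_v))_v .$$
Adding a large prime $p$ to $S$, with $z_p$ attached to $L_i$, multiplies $(\beta_i,\beta_i')$ by the type of $p$ and leaves the other pairs unchanged. In this way we first arrange that $\beta_i=\beta_i'=-1$ for $2\le i\le s$.

Next apply Proposition \ref{P.selmer} to the datum $\delta_v=F(z_v)$. A change of sign of $\delta_\infty$ is realized by moving $z_\infty$ across $L_1=0$. Each adjoined prime $p$ is given a point $z_p$ attached to $L_1$. These operations do not affect $\beta_i,\beta_i'$ for $i\ge2$. Since $b,b',c$ are $S$-units, we have $\prod_{v\in S}(b,c)_v=\prod_{v\in S}(b',c)_v=1$. So part (c) of that proposition says that $\prod_i\beta_i=\prod_i\beta_i'=1$. As $s$ is even, we get $\beta_1=\beta_1'=-1$ as well.

By GTZ (see Lemma \ref{L.primes} in Appendix 1) there is $z=(\lambda,\mu)\in\Z^2$, as close as we please to $z_p$ for each prime $p\in S$, with the following properties. Each $L_i(z)$ has the sign of $L_i(z_\infty)$, and is the product of an $S$-unit and a prime $p_i\notin S$. In particular $L_i(z)/L_i(z_v)$ is a square in $\Q_v$ for all $v\in S$. The reciprocity law gives
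$$\Big(\frac b{p_i}\Big)=(b,L_i(z))_{p_i}=\beta_i=-1,$$
and likewise for $b'$. Hence every $p_i$ is silent, and Lemma \ref{L.rank} applies to $\delta=F(z)$.

Put $\tau=\lambda/\mu$. It lies in all the sets $\Omega_p$, and $d(\tau)$ equals $F(z)$ up to a square. This proves (a) and (b). Finally $z$ is attached to $L_1$ both at $q$ and at $r$, so (c) follows from \eqref{E.ord}.
\end{proof}

\begin{rem}
Together with the local form of Hilbert's theorem, the proposition shows that the set of $\tau\in\Q$ for which $E^{d(\tau)}(\Q)$ has rank exactly $1$ is not thin. Condition (H) has not been used so far.
\end{rem}

\subsection{The covers of an elliptic surface}\label{SS.covers}
Let $A\in\cI(E)$ and $K=\Q(t)$. The generic fibre of $X(A,d)$ is the twist $A^d$ over $K$. A cover $Y$ of $X(A,d)$, of degree $>1$, gives a finite map $Y_K\to A^d$, where $Y_K$ is the normal projective curve over $K$ with function field $\Q(Y)$. We replace $Y$ by a model of this map over an open subset of $\A^1$, and we tacitly omit finitely many values $\tau$ of $t$. As in \cite{CZ}, we sort the covers by their behaviour on the fibres.

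\medskip

- {\tt First type}: $K$ is not algebraically closed in $\Q(Y)$. Then $Y\to\P_1$ factors through a cover of $\P_1$ of degree $>1$. So the rational points of $Y$ lie above a thin set of values $\tau$.

\smallskip

- {\tt Second type}: $Y_K$ is geometrically integral, of genus $\ge2$. By Faltings' theorem each fibre $Y_\tau$ has finitely many rational points.

\smallskip

- {\tt Third type}: $Y_K$ is geometrically integral, of genus $1$. Then $Y_K\to A^d$ is a torsor under the kernel of the induced isogeny $\mathrm{Jac}(Y_K)\to A^d$.

\medskip

Let us look more closely at the third type. We may divide $Y_K$ by a maximal proper Galois-stable subgroup of the kernel, since passing to an intermediate cover only enlarges the set of points that lift. So we assume that the kernel is a simple Galois module.

Twisting alters the Galois action on torsion points only by signs. Hence $A^d/K$ and $A/\Q$ have the same Galois-stable finite subgroups. Applying this to the kernel of the dual isogeny, we see that our isogeny is the twist by $d$ of an isogeny $\psi:A_1\to A$ over $\Q$. Its kernel $M$ is simple, and is therefore killed by a prime $\ell$.

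The cover is then a twist of this isogeny. That is, there is a class $\xi\in H^1(K,M^d)$, where $M^d$ is the quadratic twist of $M$, such that
\begin{equation}\label{E.lift}
P\in A^{d(\tau)}(\Q)\text{ lifts to }Y(\Q)\iff\partial_\psi(P)=\xi(\tau).
\end{equation}
Here $\partial_\psi$ is the connecting homomorphism of the twist of $\psi$ by $d(\tau)$.

The next lemma is the only place where (H) enters.

\begin{lem}\label{L.odd}
Assume {\rm (H)}, and let $\ell$ be odd and $\xi\ne0$. There are infinitely many primes $p$ for which there is a non-empty open set $\Omega_p\subset\Q_p$ with the following property: for $\tau\in\Q\cap\Omega_p$, no point of $A^{d(\tau)}(\Q)$ lifts to $Y(\Q)$.
\end{lem}

\begin{proof}
Over $\Q(C)=K(\sqrt d)$ the module $M^d$ becomes $M$. The restriction $\xi_C\in H^1(\Q(C),M)$ of $\xi$ is non-zero, because $\ell$ is odd. It satisfies $\iota^*\xi_C=-\xi_C$, where $\iota$ is the involution $u\mapsto-u$ of $C$.

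Suppose that $\xi_C$ is unramified at all points of $C$. Then it lies in the middle term of the exact sequence
$$0\to H^1(\Q,M)\to H^1_{\text{\'et}}(C,M)\to\Hom_{\Gal(\overline\Q/\Q)}(J[\ell],M).$$
Isogenous curves have the same simple subquotients in their $\ell$-torsion, so $M$ is one of those of $E[\ell]$. By (H) the last term vanishes. Thus $\xi_C$ is constant, hence fixed by $\iota$, hence zero. This is a contradiction.

So $\xi_C$ is ramified at some $Q_0\in C(\overline\Q)$. Take a number field $k$ over which $Q_0$ is rational and $M\cong\mu_\ell^{\,\nu}$. By Kummer theory $\xi_C$ is given over $k$ by functions $g_1,\dots,g_\nu\in k(C)^*$, and for one of them, say $g$, we have $\ell\nmid\ord_{Q_0}g$. Let $\pi\in k(C)$ be a local parameter at $Q_0$.

Let $p$ be a large prime which splits completely in $k$, and embed $k$ in $\Q_p$. The points $Q\in C(\Q_p)$ with the same reduction as $Q_0$ and with $v_p(\pi(Q))=1$ form a non-empty open set. On this set $v_p(g(Q))=\ord_{Q_0}g$. Remove from it the finitely many points at which $t$ is infinite or ramified, or at which $\xi$ cannot be specialized, and let $\Omega_p$ be the image of the rest under $t$.

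If $\tau=t(Q)$, then $d(\tau)=u(Q)^2$ is a square in $\Q_p$. This identifies $A^{d(\tau)}$ with $A$ over $\Q_p$, and $\xi(\tau)$ with the ramified class $\xi_C(Q)$. But $A$ has good reduction at $p\ne\ell$, so all the classes $\partial_\psi(P)$ are unramified at $p$. We conclude by \eqref{E.lift}.
\end{proof}

\subsection{Elliptic surfaces with the Hilbert Property and the proof of Theorem \ref{T.surf}}\label{SS.surf}
Suppose that none of the surfaces $X(A,d)$, $A\in\cI(E)$, has the HP. For each of them choose finitely many covers of degree $>1$ to which all rational points lift, apart from those on a curve $Z_A$. We consider all these covers together, those of the third type being reduced to simple kernels as above.

\medskip

We first choose the fibre. Each cover of the third type with $\ell$ odd and $\xi\ne0$ yields, by Lemma \ref{L.odd}, an odd prime $p$ and an open set $\Omega_p$. We take these primes distinct.

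Let $T\subset\P_1(\Q)$ be the union of the thin sets arising from the covers of the first type, of the finitely many values that have been omitted, and of the values whose fibre has a component in some $Z_A$. By the local form of Hilbert's theorem there are finitely many further odd primes $p$, with non-empty open sets $\Omega_p$, such that no element of $T$ lies in all of them.

Each cover of the third type with $\ell=2$ yields a rational function, as follows. The curve $A$ has exactly one rational point of order $2$, as $E$ does. So the simple module $M$ is $\Z/2\Z$, and $\psi$ is the only rational isogeny of degree $2$ onto $A$, up to isomorphism. The class $\xi$ is then represented by some $h_j\in K^*$. Fix an isogeny $\theta:A\to E$ of odd degree. The pull-back of $\hat\phi$ under $\theta$ is an isogeny of degree $2$ onto $A$, so it is $\psi$. Hence, on all twists,
\begin{equation}\label{E.theta}
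\partial_\psi=\alpha\circ\theta .
\end{equation}

Apply Proposition \ref{P.fibres} to these sets $\Omega_p$ and functions $h_j$. We obtain $\tau\notin T$ and primes $q,r$. Put $\delta=d(\tau)$.

\medskip

We now choose the point. All the groups $A^\delta(\Q)$, for $A\in\cI(E)$, have rank $1$. Among the non-torsion points of all these groups, let $P\in A^\delta(\Q)$ be one of least canonical height. It generates $A^\delta(\Q)$ modulo torsion. We claim that $P$ lifts to none of the covers of the third type of $X(A,d)$.

If $\ell$ is odd and $\xi\ne0$, this is Lemma \ref{L.odd}.

If $\ell$ is odd and $\xi=0$, a lifting would give $P=\psi(P_1)$ with $P_1\in A_1^\delta(\Q)$ and $A_1\in\cI(E)$. Then $\hat h(P)=\deg\psi\cdot\hat h(P_1)>\hat h(P_1)>0$, against the choice of $P$.

If $\ell=2$, a lifting would give $\alpha(\theta P)=h_j(\tau)$ modulo squares, by \eqref{E.lift} and \eqref{E.theta}. Since $\deg\theta$ is odd, $\theta P$ is an odd multiple of a generator of $E^\delta(\Q)$ modulo torsion. So the valuations of $\alpha(\theta P)$ at $q$ and $r$ have different parities, whereas those of $h_j(\tau)$ are equal. This proves the claim.

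\medskip

Let $N$ be the product of the primes $\ell$ that occur. The points $(1+nN)P$, $n\in\Z$, have the same image as $P$ under every $\partial_\psi$, so none of them lifts to a cover of the third type. None lifts to a cover of the first type, because $\tau\notin T$. Only finitely many lift to covers of the second type or lie on $Z_A$. This contradicts the choice of the covers, and Theorem \ref{T.surf} is proved.\qed

\subsection{Higher dimensions and the proof of Theorems \ref{T.high}, \ref{T.range} and \ref{T.example}}\label{SS.high}

\begin{proof}[Proof of Theorem \ref{T.high}]
Project the variety \eqref{E.high} to the coordinates $\mathbf t=(t_2,\dots,t_m)$, and put $c(\mathbf t)=d_2(t_2)\cdots d_m(t_m)$. The fibre above a rational point $\mathbf t$ with $c(\mathbf t)\ne0$ is birational to $X(A,c(\mathbf t)d_1)$.

Fix a prime $p\ge5$ of good reduction for $E$ and for the Jacobian of $u^2=d_1(t)$. The condition that $v_p(c(\mathbf t))$ be odd defines an open subset of $\Q_p^{m-1}$, which is non-empty because $d_2$ has a simple rational root. Its rational points form a set which is not thin, by weak approximation and the local form of Hilbert's theorem.

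For each of these points (H) holds, by Lemma \ref{L.H} in Appendix 2. So Theorem \ref{T.surf} gives some $A\in\cI(E)$ for which the fibre has the HP. A finite union of thin sets is thin, hence a single $A$ serves for a set of points $\mathbf t$ which is not thin. The fibration theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.range}]
We compute the Kodaira dimension of \eqref{E.high}, allowing also $m=1$. Let $C_j$ be the curve $u_j^2=d_j(t_j)$. The group $\{\pm1\}^{m+1}$ acts on $Z=C_1\times\dots\times C_m\times A$ by the involutions $u_j\mapsto -u_j$ and by $-1$ on $A$. Let $G$ be the subgroup of elements with an even number of minus signs. Then \eqref{E.high} is birational to $Z/G$.

The stabilizer of any point of $Z$ acts on the tangent space with determinant $1$. Therefore $Z\to Z/G$ is \'etale in codimension one, and $Z/G$ has Gorenstein quotient singularities, which are canonical. Consequently a smooth model of $Z/G$ has the same Kodaira dimension as $Z$. This is the number of indices $j$ such that $C_j$ has genus $\ge2$. When $m=1$, all holomorphic $2$-forms on $Z$ are $G$-invariant, so the geometric genus is the genus of $C_1$.

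Now take $E=E_0$, which satisfies (C) by \cite{BCST}, and put $m=n-1$. If $m\ge2$, apply Theorem \ref{T.high} with $\kappa$ split polynomials of degree $5$ and $m-\kappa$ of degree $3$. If $m=1$, take a split polynomial of degree $2g+1$, for any $g\ge1$. Multiply it by a constant so that (H) holds (Lemma \ref{L.H}), and apply Theorem \ref{T.surf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.example}]
Let $d_0=t(t-1)(t-2)(t+7)(2t+7)$ and $d=5d_0$. Modulo $5$, the polynomial $d_0$ has degree five and five distinct roots, and $E_0$ has good reduction. So (H) holds by Lemma \ref{L.H}. By Theorem \ref{T.surf}, one of the surfaces $X(E_0,d)$ and $X(E_0^{-7},d)=X(E_0,-7d)$ has the HP over $\Q$. The identity
$$t^6\,d(-7/t)=(-7)^3\,d(t)$$
shows that these two surfaces are birational over $\Q$, so both have the HP. The Kodaira dimension is $1$ because $u^2=d(t)$ has genus $2$.
\end{proof}

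\section{Appendices}

\subsection{\tt Appendix 1: Prime values of linear forms with local conditions}
The following is a variant of \cite[Prop. 1.2]{HSW}, which we derive from GTZ in the form needed above.

\begin{lem}\label{L.primes}
Let $L_1,\dots,L_s$ be primitive integral binary linear forms, pairwise non-proportional. Let $S$ be a finite set of places containing $\infty$ and the primes $\le s$. Suppose given $z_\infty\in\R^2$, and $z_p\in\Z_p^2$ for the primes $p\in S$, with $L_i(z_v)\ne0$ for all $i$ and $v$. Then there is $z\in\Z^2$, arbitrarily close to each $z_p$, such that every $L_i(z)$ has the sign of $L_i(z_\infty)$ and is an $S$-unit times a prime outside $S$.
\end{lem}

\begin{proof}
Let $N$ be a product of high powers of the primes in $S$, and take $z_0\in\Z^2$ with $z_0\equiv z_p\pmod{N\Z_p^2}$ for each of these primes. Put
$$n_i=\operatorname{sgn}(L_i(z_\infty))\prod_{p\in S}p^{\,v_p(L_i(z_p))},\qquad\psi_i(\x)=L_i(z_0+N\x)/n_i ,$$
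where $\x$ ranges over $\Z^2$. The $\psi_i$ have integer coefficients, their values are prime to $S$, and their linear parts are positive at $z_\infty$. If $p\notin S$, each $\psi_i$ is non-constant modulo $p$, and $s<p$ lines cannot cover $\F_p^2$. So GTZ provides $\x$ at which all the $\psi_i$ are prime, and we take $z=z_0+N\x$.
\end{proof}

\subsection{\tt Appendix 2: On condition (H)}

\begin{lem}\label{L.H}
Let $J_0$ be the Jacobian of $u^2=d_0(t)$, and let $p\ge5$ be a prime of good reduction for $E$ and $J_0$. If $v_p(c)$ is odd, then {\rm (H)} holds for $E$ and $d=cd_0$. In particular {\rm (H)} holds for all $c$ outside finitely many square classes.
\end{lem}

\begin{proof}
We have $J[\ell]=J_0[\ell]\otimes\chi$, where the quadratic character $\chi$ of $\Q(\sqrt c)$ is ramified at $p$. If $\ell\ne p$, the inertia group at $p$ acts trivially on $E[\ell]$ and through $\chi$ on $J[\ell]$. As $\ell$ is odd, this settles the matter.

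Let $\ell=p$, and consider the characters of tame inertia in the semisimplifications of $E[p]\otimes\overline\F_p$ and $J_0[p]\otimes\overline\F_p$. By Raynaud's theorem \cite[Cor. 3.4.4]{Ra} they have the form $\prod_j\omega_j^{e_j}$ with $e_j\in\{0,1\}$. Here the $\omega_j$ are the fundamental characters of some level, which we may take to be the same for all of them. On inertia we have $\chi=\prod_j\omega_j^{(p-1)/2}$. So the exponents for $J[p]$ are $(p-1)/2$ or $(p+1)/2$, and they lie between $2$ and $p-2$. By the uniqueness of expansions in base $p$, none of these characters occurs in $E[p]$.
\end{proof}

\end{document}
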